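\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diam}{diam}

\title{Normal subgroups of compact forms of\\ Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the compact form $K$ of a complex Kac--Moody group of
indefinite type is neither simple nor topologically simple modulo its
center. Its central quotient is acylindrically hyperbolic, and every
second countable locally compact group is a closed subgroup of a
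Hausdorff quotient of $K$. We determine exactly which topological groups
occur as such subgroups.
\end{abstract}

\section{Introduction}

An indecomposable generalized Cartan matrix $A=(a_{ij})_{1\le i,j\le r}$
determines a simply connected minimal complex Kac--Moody group. Its {\it
compact form}, also called the unitary form, is the fixed subgroup
$K=K(A)$ of the compact involution \cite{KP}. It is a connected
Hausdorff topological group generated by $r$ copies of $SU(2)$. We write
$Z$ for its center. This paper is about the question whether $K/Z$ is
simple, either as an abstract group or as a topological group.

If $A$ has finite type then $K/Z$ is a compact simple Lie group and the
answer is yes. If $A$ has affine type then $K/Z$ is a group of (possibly
twisted) polynomial loops modulo a finite center, and evaluation at a
point shows that the answer is no. All other matrices, for instance
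$E_{10}$, have {\it indefinite} type. For these the Lie algebra is simple
modulo its center, just as in finite type \cite{Kac}.

Over finite fields, simplicity has been proved for many minimal
Kac--Moody groups by Caprace--R\'emy \cite{CR} and for their completions
by Marquis \cite{Ma}. On the other hand, Caprace--Fujiwara \cite{CF}
found contracting isometries of Kac--Moody buildings and used them to
construct quasi-homomorphisms. The result closest to ours is due to
Caprace--Hume \cite{CH}. They proved that {\it orthogonal} forms of
irreducible, non-spherical, non-affine Kac--Moody groups are
acylindrically hyperbolic, hence not simple, by verifying the weak
proper discontinuity condition (WPD) of Bestvina--Fujiwara \cite{BF}.
Their criterion needs a chamber with finite stabilizer. It does not
apply to $K/Z$, where every chamber is stabilized by a torus of positive
dimension.

Acylindrical hyperbolicity would not by itself answer the topological
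question. The complex Cremona group of the plane is acylindrically
hyperbolic \cite{CL,DGO}, and yet it is topologically simple \cite{BZ}.
We will show that a small cancellation argument does produce {\it
closed} normal subgroups, provided it shortens a length function whose
balls are compact. Bruhat length on $K$ is such a function.

Say that an increasing sequence of compact sets {\it determines the
topology} of a Hausdorff space if it exhausts the space and every subset
that meets each term in a compact set is closed. An {\it
$MK_\omega$--group} is a Hausdorff group whose topology is determined by
a sequence of compact metrizable sets. Examples are $K$ and all second
countable locally compact groups. Our main result, Theorem \ref{main},
says that in indefinite type $K/Z$ is acylindrically hyperbolic, and that
the closed subgroups of its Hausdorff quotients are exactly the
$MK_\omega$--groups. Thus $K/Z$ is simple, in either sense, only in
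finite type.

We begin with some terminology for projections and with the general
criterion.

Let a group $G$ act on a connected graph $\Delta$ with path metric $d$,
and let $Y$ be a nonempty set of vertices. Denote by $\cY$ the set of
translates of $Y$. For $U\in\cY$ and a vertex $z$, let $\pi_U(z)$ be the
set of vertices of $U$ nearest to $z$. For $X,X'\in\cY\setminus\{U\}$ put
$$\pi_U(X)=\bigcup_{z\in X}\pi_U(z)\qquad\text{and}\qquad
d_U(X,X')=\diam(\pi_U(X)\cup\pi_U(X')).$$
The function $d_U$ is symmetric and satisfies the triangle inequality.

\begin{definition*}
Let $C>0$. The set $Y$ is {\it $C$--isolated} if
\begin{itemize}
\item[(I1)] whenever $y\in\pi_Y(z)$, $y'\in\pi_Y(z')$ and $d(y,y')\ge C$,
we have
$$d(z,z')\ge d(z,Y)+d(y,y')+d(z',Y)-C,$$
\item[(I2)] $\diam\pi_U(X)\le C$ for distinct $U,X\in\cY$,
\item[(I3)] for distinct $X,U,U'\in\cY$, if $d_U(X,U')>C$ then
$d_{U'}(X,U)\le C$, and
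\item[(I4)] for $X,X'\in\cY$ there are only finitely many $U$ with
$d_U(X,X')>C$.
\end{itemize}
\end{definition*}

Fix a vertex $o\in Y$ and write $|g|=d(o,go)$ and
$B_m=\{g\in G\mid |g|\le m\}$.

\begin{thm}\label{criterion}
For every $C>0$ there is $L=L(C)$ with the following property. Suppose
that $G$ is a Hausdorff topological group, that the sets $B_m$ are
compact and determine its topology, and that $Y$ is $C$--isolated with
stabilizer $S$. Let $M$ be a normal subgroup of $S$, closed in $G$, such
that
\begin{equation}\label{displace}
d(y,\mu y)\ge L\quad\text{and}\quad d(y,So)\le d(y,\mu y)+1
\qquad\text{for }y\in Y,\ 1\ne\mu\in M.
\end{equation}
Let $N$ be the abstract normal closure of $M$ in $G$. Then
\begin{itemize}
\item[\rm(1)] $N\cap S=M$,
\item[\rm(2)] if $E\subset S$ is closed in $G$ and $ME=E$, then $NE$ is
closed in $G$, and
\item[\rm(3)] if $M\cap B_{14m}=\{1\}$, then $N\cap B_m=\{1\}$.
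\end{itemize}
\end{thm}

\begin{remark*}
The new assertion is (2). The algebraic side of the theorem is familiar:
\begin{itemize}
\item Olshanskii \cite{Ol} proved that nonelementary hyperbolic groups
are SQ--universal by finding free subgroups with the extension property
(1). We will use (1) and (2) in the same way.
\item Proposition \ref{green} below is a Greendlinger lemma, and its
proof is a version of the windmill argument of Dahmani--Guirardel--Osin
\cite{DGO}. That argument was adapted to projection complexes in
\cite{Da,CMM,BDDKPS}. We give a proof of the exact form we need.
\end{itemize}
\end{remark*}

Conditions (I2)--(I4) are the projection axioms of
Bestvina--Bromberg--Fujiwara, and we will use their projection complex.

\begin{thm}[{\cite[Section 3]{BBF}}]\label{bbf}
Assume {\rm(I2)--(I4)}. There is a connected $G$--invariant graph $\cP$
with vertex set $\cY$, and a constant $C'$ depending only on $C$, such
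that for $X,X'\ne U$ we have $d_U(X,X')\le C'$ in each of the following
cases:
\begin{itemize}
\item $X$ and $X'$ are adjacent,
\item $X$ and $X'$ are joined by a path whose vertices are all at
distance $\ge4$ from $U$.\qed
\end{itemize}
\end{thm}

Put $\theta=\max(C,10C')$. On a geodesic of $\cP$, the vertices within
distance 3 of $U$ lie in a subsegment of length $\le6$. It follows that
\begin{equation}\label{bgi}
d_U(X,X')\le\theta\quad\text{if some geodesic from $X$ to $X'$ misses }U.
\end{equation}
We take $L=34\theta$. For $U=gY$ let $R_U=gMg^{-1}$, which is well
defined because $M$ is normal in $S$. By \eqref{displace},
$d_U(X,\rho X)\ge L$ whenever $X\ne U$ and $1\ne\rho\in R_U$.

\begin{prop}\label{green}
In the situation of Theorem \ref{criterion}, let $g\in N\setminus M$.
Then $gY\ne Y$, and there are $U\in\cY\setminus\{Y,gY\}$ and
$1\ne\rho\in R_U$ such that $d_U(Y,\rho gY)\le16\theta$.
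\end{prop}

\begin{proof}
Let $\cB_n$ be the ball of radius $n$ about $Y$ in $\cP$, let $N_n$ be
generated by the $R_U$ with $U\in\cB_n$, and let $\cW_n=N_n\cB_n$. Then
$N_0=M$ and $N=\bigcup N_n$. The set $\cW_n$ is connected, since each
generator of $N_n$ fixes a vertex of $\cB_n$, and it contains the
1--neighborhood of $\cW_{n-1}$. For $0\le j\le n$ put
$$e(n,j)=\sup\{d_U(gY,g'Y)\mid U\notin\cW_n,\ g,g'\in N_j\},$$
with $\sup\emptyset=0$. We have $e(n,0)\le\theta$ by (I2), and
$e(n,j)\le\theta$ for $j\le n-3$ by Theorem \ref{bbf}. We will show that
$e(n,n)\le13\theta$ for all $n$.

Fix $j\ge1$ and assume that $e(j-1,j-1)\le13\theta$. Let
$Q=N_{j-1}\cB_j$. By \eqref{bgi},
\begin{equation}\label{near}
d_U(hY,X)\le\theta\qquad\text{if }U\notin\cW_{j-1},\ h\in N_{j-1},\
X\in h\cB_j\setminus\{U\}.
\end{equation}
So for $U\notin\cW_{j-1}$ the function $d_U$ is at most $15\theta$ on
pairs from $Q\setminus\{U\}$.

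Since $Q$ is $N_{j-1}$--invariant, every $g\in N_j$ can be written as
$$g=\rho_1\cdots\rho_kh,\qquad \rho_i\in R_{X_i},\quad X_i\in Q,\quad
h\in N_{j-1}.$$
Choose $k$ minimal. Then $\rho_i\ne1$ and $X_i\ne X_{i+1}$. Also
$X_i\notin\cW_{j-1}$, for otherwise $\rho_i\in N_{j-1}$ could be moved to
the right end. Put $g_i=\rho_1\cdots\rho_i$ and
$$U_0=Y,\qquad U_i=g_{i-1}X_i=g_iX_i\quad(1\le i\le k),\qquad
U_{k+1}=gY.$$
Both $U_i$ and $U_{i+1}$ belong to $g_iQ$, and if $k\ge1$ they are
distinct. The nontrivial element $g_ig_{i-1}^{-1}$ of $R_{U_i}$ takes
$U_{i-1}$ into $g_iQ\setminus\{U_i\}$. Hence
$$d_{U_i}(U_{i-1},U_{i+1})\ge L-15\theta\ge5\theta\qquad(1\le i\le k).$$

\noindent{\bf Claim 1}\quad For $1\le i\le k$ we have $U_i\ne Y,gY$ and
$$d_{U_i}(Y,U_{i-1})\le\theta,\qquad d_{U_i}(U_{i+1},gY)\le\theta,\qquad
d_{U_i}(Y,gY)\ge3\theta.$$

That $U_i\ne Y$, and the first inequality, are clear for $i=1$. If they
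hold for some $i<k$ then $d_{U_i}(Y,U_{i+1})\ge4\theta$, so they hold for
$i+1$ by (I2) and (I3). The statements about $gY$ are proved in the same
way, starting from $i=k$. The last inequality follows from the other two.

\medskip
\noindent{\bf Claim 2}\quad $e(n,j)\le e(n,j-1)+4\theta$ for $n\ge j$.

As $\cW_n$ is $N_j$--invariant, it suffices to bound $d_U(Y,gY)$ for
$U\notin\cW_n$. Let $1\le i\le k$. By Claim 1, one of $d_{U_i}(Y,U)$ and
$d_{U_i}(U,gY)$ exceeds $\theta$. By (I3), one of $d_U(Y,U_i)$ and
$d_U(U_i,gY)$ is at most $\theta$. Now take the largest $i\in[0,k]$ with
$d_U(Y,U_i)\le\theta$. Then $d_U(U_{i+1},gY)\le\theta$. Applying
\eqref{near} to $g_i^{-1}U$ gives $d_U(U_i,U_{i+1})\le e(n,j-1)+2\theta$,
and the claim follows.

\medskip
If $e(j,j)\le13\theta$ for all $j<n$, then at most three applications of
Claim 2 give $e(n,n)\le13\theta$. So the bound holds for every $n$, and
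the discussion above applies to every $j$.

Finally, let $g\in N\setminus M$ and take the least $j$ with $g\in N_j$.
Then $k\ge1$, so $gY\ne Y$ by Claim 1 and (I2). With $U=U_1$ and
$\rho=\rho_1^{-1}$ we get
$$d_U(Y,\rho gY)=d_U(\rho_1Y,gY)\le d_U(\rho_1Y,U_2)+\theta\le16\theta,$$
because $\rho_1Y$ and $U_2$ lie in $g_1Q\setminus\{U\}$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

The plan is to run Dehn's algorithm and to check that the relators
needed for an element of $B_m$ range over a compact set. Put
$$D_m=\{k\mu k^{-1}\mid k\in B_{6m},\ \mu\in M\cap B_{14m}\}.$$
This is a symmetric subset of $N$. It is compact because $M$ is closed.

\begin{lemma}\label{shorten}
If $g\in NS\setminus S$ and $|g|\le m$, then $|\rho g|<|g|$ for some
$\rho\in D_m$.
\end{lemma}

\begin{proof}
We have $gY=\nu Y$ for some $\nu\in N\setminus M$. Proposition
\ref{green} gives $U$ and $1\ne\rho\in R_U$ with
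$d_U(Y,\rho gY)\le16\theta$. Choose $y\in\pi_U(o)$ and $y'\in\pi_U(go)$.
Then $d(y,\rho y')\le16\theta$, so $d(y,y')\ge L-16\theta=18\theta$. By
(I1),
$$d(o,U)+d(go,U)\le|g|-17\theta.$$
Therefore
$$|\rho g|\le d(o,y)+d(y,\rho y')+d(y',go)\le|g|-\theta.$$
In particular $m\ge1$. Next, $|\rho|\le|\rho g|+|g|\le2m$ and
$d(o,y)\le m$, so $d(y,\rho y)\le4m$. The second condition in
\eqref{displace}, translated to $U$, gives $k\in G$ with $kY=U$ and
$d(y,ko)\le4m+1$. Thus $|k|\le6m$, and $k^{-1}\rho k$ lies in
$M\cap B_{14m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Proposition \ref{green} no element of $N\setminus M$ stabilizes $Y$,
which is (1). Let $E$ be as in (2). From (1) we get $NE\cap S=E$. So
Lemma \ref{shorten} shows that $NE\cap B_0=E\cap B_0$, and that for
$m\ge1$
$$NE\cap B_m=(E\cap B_m)\cup
\big(B_m\cap D_m\cdot(NE\cap B_{m-1})\big).$$
By induction each $NE\cap B_m$ is compact, so $NE$ is closed. For (3),
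use the same formula with $E=M$ and note that $D_1=\cdots=D_m=\{1\}$.
\end{proof}

\section{Powers of a Coxeter element}\label{coxeter}

From now on $A$ is indecomposable of indefinite type, so $r\ge2$. We
refer to \cite{Kac} for root systems and to \cite{AB} for buildings. The
Weyl group $W$, with generators $s_1,\dots,s_r$ and length function
$\ell$, acts faithfully on $V=\bigoplus\R\alpha_i$ by
$$s_i\zeta=\zeta-\langle\zeta,\alpha_i^\vee\rangle\alpha_i,\qquad
\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}.$$
We write $\zeta\ge0$ if all coordinates of $\zeta$ are nonnegative, and
$\hgt\zeta$ for their sum. Recall that $\ell(vs_i)>\ell(v)$ if and only
if $v\alpha_i\ge0$. Since the type is indefinite, no nonzero $\zeta\ge0$
is fixed by $W$ \cite[Theorem 4.3]{Kac}.

Let $\Delta$ be any building of type $W$, viewed as a graph on its
chambers, with Weyl distance $\delta$ and metric $d=\ell\circ\delta$. A
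gallery is minimal exactly when its type is a reduced word. A minimal
gallery is determined by its ends and its type, and it lies in every
apartment that contains its ends. Two walls of an apartment {\it cross}
if all four intersections of their half-apartments contain chambers. In
that case the two reflections generate a finite group.

\begin{definition*}
Chambers $x_0,\dots,x_k$ are {\it aligned} if
$d(x_0,x_k)=\sum_i d(x_{i-1},x_i)$.
\end{definition*}

Caprace--Fujiwara \cite{CF} and Caprace--Hume \cite{CH} prove
contraction properties in the CAT(0) metric of a building. We need an
exact statement in the gallery metric, Proposition \ref{blocks}, and we
will derive it from the spectrum of the Coxeter element
$w=s_1\cdots s_r$. The following facts apply equally to
$w^{-1}=s_r\cdots s_1$.

\begin{thm}[Speyer \cite{Sp}, Ringel \cite{Ri}]\label{spectrum}
The word $(s_1\cdots s_r)^n$ is reduced for every $n\ge1$. The spectral
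radius $\lambda$ of $w$ on $V$ is greater than $1$, it is a simple
eigenvalue, and all other eigenvalues have smaller modulus.\qed
\end{thm}

Read the indices of $s_t$, $\alpha_t$ and $a_{tt'}$ modulo $r$, and put
$\beta_t=s_1\cdots s_{t-1}\alpha_t$ for $t\ge1$. These are distinct
positive roots, and $\beta_{t+r}=w\beta_t$. Any $r$ consecutive ones form
a basis of the root lattice, being a $W$--translate of a unitriangular
family. Expanding products of reflections gives
\begin{align}
\beta_t+\beta_{t+r}&=\sum_{t<t'<t+r}|a_{t't}|\,\beta_{t'},\label{mesh}\\
\zeta-w^{-1}\zeta&=\sum_{i=1}^r\langle\zeta,\beta_i^\vee\rangle\alpha_i,
\label{expand}
\end{align}
where $\langle\zeta,\beta_t^\vee\rangle=
\langle s_{t-1}\cdots s_1\zeta,\alpha_t^\vee\rangle$. Positive
eigenvectors as in the next lemma are well known in representation
theory (see \cite{PT}).

\begin{lemma}\label{eigen}
There are $\xi,\eta\in V$ and $\lambda'>1$ with $w\xi=\lambda\xi$ and
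$w^{-1}\eta=\lambda'\eta$ such that
\begin{itemize}
\item the direction of $\beta_t$ converges to that of $\xi$ as
$t\to\infty$, and likewise for $w^{-1}$ and $\eta$,
\item $\hgt(v\xi)>0$ and $\hgt(v\eta)>0$ for all $v\in W$, and
\item $\langle\xi,\beta_i^\vee\rangle>0>\langle\eta,\beta_i^\vee\rangle$
for $1\le i\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be a $\lambda$--eigenvector. Then
$\lambda^{-n}w^n\beta_t\to b_t\xi$ for numbers $b_t$ that are not all
zero, and $b_{t+r}=\lambda b_t$. The $\beta_t$ are positive, so we can
choose the sign of $\xi$ to make $\xi\ge0$ and all $b_t\ge0$. By
\eqref{mesh}, if $b_t=0$ then $b_{t'}=0$ for all neighbors $t'$ of $t$ in
the Dynkin diagram. The diagram is connected, so all $b_t>0$. This proves
the first bullet.

Any $v\in W$ makes only finitely many positive roots negative, so
$v\xi\ge0$. This proves the second bullet. The vector $\eta$ is obtained
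in the same way from $w^{-1}$.

By \eqref{expand}, the coordinates of $\xi$ satisfy
$$(1-\lambda^{-1})\xi_i=\langle\xi,\beta_i^\vee\rangle=
2\xi_i+\lambda^{-1}\sum_{j<i}a_{ij}\xi_j+\sum_{j>i}a_{ij}\xi_j.$$
So if $\xi_i$ vanishes then so do the neighboring coordinates, and we
conclude that all $\xi_i>0$. In the same way all $\eta_i>0$, and
\eqref{expand} gives
$\langle\eta,\beta_i^\vee\rangle=(1-\lambda')\eta_i<0$.
\end{proof}

Define $\kappa(v)=\hgt(v\xi)/\hgt(v\eta)$. Note that
$\kappa(vw)=\lambda\lambda'\kappa(v)$.

\begin{lemma}\label{ratio}
\leavevmode
\begin{itemize}
\item[\rm(1)] There is $R\ge1$ such that, for all $n\ge0$, we have
$\ell(vw^n)=\ell(v)+nr$ if $\kappa(v)\ge R$, and
$\ell(vw^{-n})=\ell(v)+nr$ if $\kappa(v)\le1/R$.
\item[\rm(2)] If $x,c,c'$ are chambers and $\delta(c,c')=w$, then
$\kappa(\delta(x,c'))\ge\lambda\lambda'\kappa(\delta(x,c))$.
\end{itemize}
\end{lemma}

\begin{proof}
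(1)\quad Suppose $\kappa(v)\ge1$ and consider the linear form
$f(\zeta)=\hgt(v\zeta)/\hgt(v\xi)$. Then $f(\xi)=1$ and $f(\eta)\le1$.
By Lemma \ref{eigen}, $f$ is positive on $s_{\beta_i}\xi$ and on
$s_{\beta_i}\eta$, which gives
$$-\frac1{|\langle\eta,\beta_i^\vee\rangle|}<f(\beta_i)<
\frac1{\langle\xi,\beta_i^\vee\rangle}\qquad(1\le i\le r).$$
So $f$ lies in a bounded set that does not depend on $v$. Since the
direction of $\beta_t$ tends to that of $\xi$, there is $n_0$,
independent of $v$, such that $v\beta_t\ge0$ for $t>n_0r$.

If now $\kappa(v)\ge(\lambda\lambda')^{n_0}$, we apply this to
$vw^{-n_0}$ and find $v\beta_t\ge0$ for all $t\ge1$. That is the first
assertion. The second follows on exchanging $w$ and $w^{-1}$.

(2)\quad Let $c=x_0,\dots,x_r=c'$ be the gallery of type
$s_1\cdots s_r$, and put $v_i=\delta(x,x_i)s_i\cdots s_1$. By the
building axioms, either $\delta(x,x_i)=\delta(x,x_{i-1})s_i$, or else
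$\delta(x,x_i)=\delta(x,x_{i-1})$ and this element makes $\alpha_i$
negative. In the first case $v_i=v_{i-1}$. In the second case
$v_i=v_{i-1}s_{\beta_i}$ and $v_{i-1}\beta_i$ is negative, so
$$\hgt(v_i\xi)=\hgt(v_{i-1}\xi)-\langle\xi,\beta_i^\vee\rangle
\hgt(v_{i-1}\beta_i)>\hgt(v_{i-1}\xi),$$
and similarly $\hgt(v_i\eta)<\hgt(v_{i-1}\eta)$. Hence
$\kappa(v_r)\ge\kappa(v_0)$. It remains to note that $v_0=\delta(x,c)$
and $v_rw=\delta(x,c')$.
\end{proof}

Fix $n_1>7^r$ with $(\lambda\lambda')^{n_1}\ge R^2$ and put $u=w^{n_1}$.
A {\it block} is a gallery of type $(s_1\cdots s_r)^{n_1}$ or the reverse
of one.

\begin{prop}\label{blocks}
\leavevmode
\begin{itemize}
\item[\rm(1)] Let $c,c'$ be the ends of a block. If $x,c,c'$ are aligned
and $c,c',x'$ are aligned, then $x,c,c',x'$ are aligned.
\item[\rm(2)] Suppose $\delta(c_i,c_{i+1})=u$ for $i=0,1,2$, or
$\delta(c_i,c_{i+1})=u^{-1}$ for $i=0,1,2$. Then for every chamber $x$,
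either $c_0,c_1,x$ are aligned or $x,c_2,c_3$ are aligned.
\item[\rm(3)] If two steps of a minimal gallery are separated by three
consecutive blocks as in {\rm(2)}, then their walls do not cross.
\item[\rm(4)] There are a generator $s$, an element $a\in W$ and an
involution $b\in W$ such that
$$\ell(u^{-1}a^{-1}sau)=2\ell(u)+2\ell(a)+1\quad\text{and}\quad
\ell(ubu^{-1})=2\ell(u)+\ell(b).$$
\end{itemize}
\end{prop}

\begin{proof}
(1)\quad This is a statement about reduced words, so we may assume
$\Delta=W$, $c=1$ and $c'=u$. If it fails, some wall separates $\{x,x'\}$
from $\{1,u\}$. Let $\gamma$ be a root of this wall. For $t\le n_1r$ the
wall of $\beta_t$ separates $\{x,1\}$ from $\{u,x'\}$, so it crosses the
wall of $\gamma$. The two reflections then generate a finite group, and
so the integer $\langle\gamma,\beta_t^\vee\rangle$ lies in $[-3,3]$.

By \eqref{expand}, the vectors $(1-w^{-1})w^{-k}\gamma$ with
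$0\le k<n_1$ have integer coordinates in $[-3,3]$. Two of them coincide.
Hence for some $k\ge1$ the vector $\nu=w^{-k}\gamma-\gamma$ is fixed by
$w$. Any vector fixed by $w$ is fixed by $s_1,s_2,\dots,s_r$ in turn,
again by \eqref{expand}. Since $w^{-jk}\gamma=\gamma+j\nu$ is a root for
all $j$, we have $\nu\ge0$ or $-\nu\ge0$. Therefore $\nu=0$, and the
$w$--orbit of $\gamma$ is finite.

The sum of this orbit is fixed by $W$, so the orbit contains roots of
both signs. Thus it contains a positive root that $w^{-1}$ makes
negative. Such a root is one of $\beta_1,\dots,\beta_r$, and these have
infinite orbits. This is a contradiction.

(2)\quad The two cases differ by reversing the order, so consider the
first. If $\kappa(\delta(x,c_2))\ge R$ then $x,c_2,c_3$ are aligned by
Lemma \ref{ratio}(1). Otherwise $\kappa(\delta(x,c_1))\le1/R$ by Lemma
\ref{ratio}(2), and then $x,c_1,c_0$ are aligned.

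(3)\quad Let the gallery run from $z$ to $z'$ and let $x$ be a chamber of
the apartment. By (2) and (1), either $z,c_0,c_1,x$ are aligned or
$x,c_2,c_3,z'$ are aligned. So the first wall separates $x$ from $z$, or
the second separates $x$ from $z'$. One of the four intersections is
therefore empty.

(4)\quad Work in $\Delta=W$ with $c_i=u^i$. The wall of $s_1$ separates
$c_0$ from $c_1,c_2,c_3$. A minimal gallery from $c_3$ to $s_1c_3$ passes
through this wall, from some chamber $y$ to $s_1y=ys$. Hence
$d(c_3,s_1c_3)=2d(y,c_3)+1$. The chamber $s_1y$ is on the side of $c_0$,
so $c_0,c_1,s_1y$ are not aligned. By (2), $s_1y,c_2,c_3$ are aligned,
and hence so are $y,c_2,c_3$. Take $a=y^{-1}c_2$; then
$u^{-1}a^{-1}sau=c_3^{-1}s_1c_3$ has the required length. The same
argument for $u^{-1}$ gives $s'$ and $a'$, and we take $b=a'^{-1}s'a'$.
\end{proof}

\section{Compact forms}

Now let $\Delta$ be the positive building of the complex Kac--Moody
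group, with fundamental chamber $c_*$. We use the following standard
facts \cite{KP,GGH}.
\begin{itemize}
\item $K$ is generated by subgroups $K_i\cong SU(2)$ and is transitive on
chambers. The stabilizer of $c_*$ is the compact torus $T$ generated by
the diagonal subgroups of the $K_i$.
\item The $i$--panel of $c_*$ is a complex projective line, on which
$K_i$ acts in the standard way and $T$ acts by rotations through the
character $\alpha_i$. An element $t\in T$ normalizes $K_i$, and
centralizes it if $\alpha_i(t)=1$. The center is
$Z=\bigcap_i\ker\alpha_i\subset T$.
\item Let $k_i(\phi)\in K_i$ be the real rotation matrix of angle $\phi$.
The group $\widehat W$ generated by $T$ and the $k_i(\pi/2)$ normalizes
$T$, and $\widehat W/T=W$ with $k_i(\pi/2)\mapsto s_i$. An element of
$\widehat W$ that takes $\alpha_i$ to $\alpha_j$ conjugates $K_i$ onto
$K_j$.
\item The set $\{g\in K\mid d(c_*,gc_*)\le m\}$ is the union of the
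products $K_{i_1}\cdots K_{i_m}T$, so it is compact and metrizable. These
sets determine the (Kac--Peterson) topology of $K$. By conjugation the
same holds with any chamber in place of $c_*$.
\end{itemize}

A pair of distinct $i$--adjacent chambers is a $K$--translate of
$(c_*,k_i(\phi)c_*)$ for a unique $\phi\in(0,\pi/2]$, namely their
Fubini--Study distance in the panel. We call $\phi$ the {\it angle} of
the pair. A step in a gallery is {\it acute} if its angle is not $\pi/2$.
The next lemma says that sparse acute angles are attached to walls,
independently of the gallery used to measure them.

\begin{lemma}\label{angles}
Let $\Gamma$ be a minimal gallery, and suppose that in an apartment
containing $\Gamma$ no two walls of acute steps of $\Gamma$ cross. Then
every minimal gallery with the same ends has the same angle as $\Gamma$
at each wall, and meets the walls of the acute steps in the same order.
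\end{lemma}

\begin{proof}
Two minimal galleries with the same ends differ by a sequence of braid
moves. The walls involved in one move cross pairwise. So for the first
assertion it suffices to treat a gallery that starts at $c_*$ and has at
most one acute step. Its last chamber has the form $nk_i(\phi)n'c_*$,
where $n,n'\in\widehat W$ have images $v,v'\in W$ and the type of the
gallery spells $vs_iv'$.

Let another minimal gallery with the same ends have type spelling
$v_1s_jv_1'$, where the letter $s_j$ belongs to the same wall as $s_i$.
Then $v\alpha_i=v_1\alpha_j$ and $vv'=v_1v_1'$. Lift $v_1$ to
$\hat v_1\in\widehat W$ and put $h=\hat v_1^{-1}n$. Conjugation by $h$ is
an isomorphism $K_i\to K_j$ that preserves the diagonal subgroups, and
hence the moduli of diagonal entries. So $k'=hk_i(\phi)h^{-1}\in K_j$
moves $c_*$ through the angle $\phi$. Now
$$nk_i(\phi)n'=\hat v_1\,k'\,(hn'),$$
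and $hn'$ has image $v_1'$. This factorization yields a gallery of the
second type, with the same ends, that has angle $\phi$ at $s_j$ and angle
$\pi/2$ elsewhere. By uniqueness it is the second gallery.

For the last assertion, note that two walls cross if they are met in
different orders by two minimal galleries with the same ends.
\end{proof}

We will now build a free subgroup of $K$ together with an invariant tree
of galleries. Choose integers $t_1<\dots<t_e$ and $q$ such that
\begin{itemize}
\item $t_1$, all $t_{i+1}-t_i$, and $q\ell(u)-t_e$ exceed $4\ell(u)$, and
\item $\beta_{t_1},\dots,\beta_{t_e}$ generate the root lattice.
\end{itemize}
This is possible because any $r$ consecutive $\beta_t$ form a basis. As
long as the roots chosen so far generate a proper subgroup, we can find
one outside it arbitrarily far along, and an increasing chain of
subgroups of $\Z^r$ terminates. Note that $e\ge r\ge2$.

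\begin{definition*}
A {\it pattern} is a gallery of type $(s_1\cdots s_r)^{qn_1}$ whose acute
steps are exactly the steps $t_1,\dots,t_e$. Its {\it core} is the
subgallery formed by the steps from $t_1$ to $t_e$ inclusive.
\end{definition*}

Let $\Omega=\bigsqcup_{j\ge1}\Omega_j$ be nonempty, where each $\Omega_j$
is a closed, possibly empty, subset of the Cantor set. Let $n\ge3$ be an
integer. With $s,a,b$ as in Proposition \ref{blocks}(4), consider the
word
$$\omega_j=a\,u^{q(n+j)}\,b\,u^{-q(n+j)}\,a^{-1},$$
where $a,b,a^{-1}$ are spelled by fixed reduced words and powers of $u$
by blocks. Given $x\in\Omega_j$, assign an angle to each letter of
$\omega_j$ in such a way that $u^{q(n+j)}$ becomes $n+j$ patterns,
$u^{-q(n+j)}$ becomes $n+j$ reversed patterns, and all other angles are
$\pi/2$. Choose also numbers $\tau_+(x),\tau_-(x)$. We require that
\begin{itemize}
\item all these choices are continuous in $x$,
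\item the acute angles lie in $(\pi/4,\pi/3)$, and each of them
determines both $x$ and its position in the word, and
\item the numbers $\tau_\pm(x)$, $x\in\Omega$, lie in $(0,\pi/8)$ and are
all distinct.
\end{itemize}
This can be arranged because an interval contains infinitely many
disjoint Cantor sets.

Let $\psi(x)$ be the product of the rotations $k_i(\phi)$ prescribed by
the letters of $\omega_j$ and their angles. Writing $k_s$ for the
rotations belonging to the generator $s$, put
$$\varphi(x)=k_s(\tau_+(x))\,\psi(x)\,k_s(\tau_-(x))^{-1}.$$
The map $\varphi\colon\Omega\to K$ is continuous. Let $P$ be the subgroup
generated by its image, and let $\Pi$ be the $s$--panel of $c_*$. The
partial products of $\psi(x)$ define a gallery $\Gamma_x$ of type
$\omega_j$, with the prescribed angles, from $k_s(\tau_+(x))c_*\in\Pi$ to
$\varphi(x)k_s(\tau_-(x))c_*\in\varphi(x)\Pi$. Let $Y$ be the set of
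chambers of all the galleries $p\Gamma_x$, $p\in P$, and choose
$o\in Y\cap\Pi$.

Consider a reduced edge path in the Cayley tree of the free group on
$\Omega$. Its edges correspond to galleries $p\Gamma_x$ or their
reverses. Two consecutive ones end and begin at distinct chambers of a
translate of $\Pi$, and we join them by one {\it connecting step}, whose
angle is less than $\pi/8$. The resulting gallery has type
$$a\,u^{k_1}b\,u^{-k_1}\,(a^{-1}sa)\,u^{k_2}b\,u^{-k_2}\,(a^{-1}sa)
\cdots u^{-k_l}a^{-1}.$$
This word is reduced, by Proposition \ref{blocks}(4) and repeated use of
Proposition \ref{blocks}(1). A {\it $Y$--gallery} is a subgallery of a
gallery obtained in this way, and a {\it $gY$--gallery} is the image of
one under $g\in K$. Thus any two chambers of $Y$ are joined by a
$Y$--gallery, and it is minimal. We record three consequences.
\begin{itemize}
\item[(a)] If $p$ is a nonempty reduced word in $\varphi(\Omega)$ with
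letters from $\Omega_{j_1},\dots,\Omega_{j_l}$, then
$|p|\ge\sum_i(n+j_i)-2$. So $P$ is free on $\Omega$ and $P\cap Z=1$.
\item[(b)] If $y\in Y$ and $1\ne p\in P$, then $d(y,py)\ge n$ and
$d(y,Po)\le d(y,py)+1$. Indeed, $y$ and $py$ occupy the same position on
two distinct edges with the same label. These edges are either separated
by another edge, or adjacent and coherently oriented. In both cases the
$Y$--gallery from $y$ to $py$ has length $\ge n$ and contains a
connecting step.
\item[(c)] Every $Y$--gallery of length at least
$C_0=2q\ell(u)+2\ell(a)+\ell(b)+1$ contains, in one direction or the
other, a $P$--translate of one of the patterns of some $\Gamma_x$.
\end{itemize}
The constant $C_0$ does not depend on $n$ or $\Omega$.

\begin{lemma}\label{rigid}
Let $z,z'\in Y$ and $g\in K$. If some minimal gallery from $z$ to $z'$
contains a $gY$--gallery of length $\ge C_0$, then $g\in PZ$.
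\end{lemma}

\begin{proof}
After exchanging $z$ and $z'$ if necessary, (c) shows that the given
gallery traverses $gp\Phi$ in the forward direction, where $p\in P$ and
$\Phi$ is the core of a pattern of some $\Gamma_x$. Let $\Gamma$ be the
$Y$--gallery from $z$ to $z'$, and let $\Sigma$ be an apartment containing
$z$ and $z'$. Any two acute steps of $\Gamma$ are separated by three
consecutive blocks. By Proposition \ref{blocks}(3), Lemma \ref{angles}
applies to $\Gamma$.

It follows that $\Gamma$ meets the walls of the $e$ acute steps of
$gp\Phi$ in the same order and with the same angles, and has no other
acute step between them. In particular no connecting step lies between
them. Since each of these angles determines $x$ and a position in
$\Gamma_x$, the gallery $\Gamma$ traverses $p'\Phi$ for some $p'\in P$.
It does so in the forward direction because $e\ge2$.

So $gp\Phi$ and $p'\Phi$ are galleries of the same type in $\Sigma$, and
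at their acute steps they pass through the same walls in the same
direction. Identify $\Sigma$ with $W$ so that $gp\Phi$ starts at
$s_1\cdots s_{t_1-1}$. The element of $W$ that carries $gp\Phi$ to
$p'\Phi$ then fixes $\beta_{t_1},\dots,\beta_{t_e}$, so it is trivial.
Thus $p'^{-1}gp$ fixes every chamber of $\Phi$.

It remains to see that the pointwise stabilizer of $\Phi$ is $Z$. After
a translation, the chambers of $\Phi$ are $h_1\cdots h_lc_*$,
$l=0,1,\dots$, where $h_l$ lies in the group $K_i$ given by the type $i$
of the $l$th step. Let $t\in T$ fix all of them, and put
$$t^{(l)}=(h_1\cdots h_l)^{-1}t(h_1\cdots h_l)\in T.$$
If the $l$th step has angle $\pi/2$, then $t^{(l)}=s_i(t^{(l-1)})$. If it
is acute, then $t^{(l-1)}$ fixes a point of the panel other than the two
poles. So $\alpha_i(t^{(l-1)})=1$, the element $t^{(l-1)}$ centralizes
$K_i$, and again $t^{(l)}=t^{(l-1)}=s_i(t^{(l-1)})$. Hence $t$ is killed
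by the images of $\beta_{t_1},\dots,\beta_{t_e}$ under
$s_{t_1-1}\cdots s_1$. They generate the root lattice, so $t\in Z$.
\end{proof}

\begin{lemma}\label{gate}
Let $y\in\pi_Y(z)$ and $y'\in Y$, and let $\Gamma$ be the $Y$--gallery
from $y$ to $y'$.
\begin{itemize}
\item[\rm(1)] $d(z,y')\ge d(z,Y)+d(y,y')-C_0$.
\item[\rm(2)] Suppose $y'\in\pi_Y(z')$ and $d(y,y')\ge2C_0$. Then some
minimal gallery from $z$ to $z'$ contains all of $\Gamma$ except at most
$C_0$ steps at each end. In particular
$$d(z,z')\ge d(z,Y)+d(y,y')+d(z',Y)-2C_0.$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is clear if $d(y,y')<C_0$. Otherwise the first $C_0$ steps of
$\Gamma$ contain three consecutive blocks of a pattern, with ends
$c_0,\dots,c_3$. If $c_0,c_1,z$ were aligned, then so would be
$y,c_0,c_1,z$, by Proposition \ref{blocks}(1), and $c_1\in Y$ would be
closer to $z$ than $y$ is. So $z,c_2,c_3$ are aligned by Proposition
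\ref{blocks}(2), and hence $z,c_2,c_3,y'$ are aligned. As
$d(z,c_2)\ge d(z,Y)$, this proves (1).

For (2), the same argument finds a block in the last $C_0$ steps of
$\Gamma$ whose ends $c,c'$ are such that $c,c',z'$ are aligned. We already
have a minimal gallery from $z$ to $c'$ that follows $\Gamma$ from $c_2$
on. By Proposition \ref{blocks}(1) it extends to a minimal gallery ending
at $z'$.
\end{proof}

\begin{prop}\label{isolated}
The set $Y$ is $9C_0$--isolated, and its stabilizer in $K$ is $PZ$.
\end{prop}

\begin{proof}
Condition (I1) follows from Lemma \ref{gate}(2). Suppose that
$\diam\pi_{gY}(Y)\ge3C_0$. By Lemma \ref{gate}(2), some minimal gallery
between two chambers of $Y$ contains a $gY$--gallery of length $\ge C_0$.
So $g\in PZ$ by Lemma \ref{rigid}. Since $Y$ is unbounded and $Z$ acts
trivially, this identifies the stabilizer. It also proves (I2) with the
constant $3C_0$.

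Now let $X,U,U'$ be distinct translates with $d_U(X,U')>9C_0$. For any
$z\in X$ and $z'\in U'$, the projections of $z$ and $z'$ to $U$ are more
than $3C_0$ apart. So some minimal gallery from $z$ to $z'$ contains a
$U$--gallery of length $\ge C_0$.

If we take $z'\in\pi_{U'}(z)$, then $z'$ is also a nearest chamber of $U'$
to every chamber of that minimal gallery. Hence $\pi_{U'}(X)$ meets
$\pi_{U'}(U)$, so $d_{U'}(X,U)\le6C_0$. This is (I3). For (I4), fix
$z\in X$ and $z'\in U'$. There are finitely many minimal galleries between
them, and by Lemma \ref{rigid} a subgallery of length $\ge C_0$ is a
$U$--gallery for at most one $U$.
\end{proof}

We can now prove the main result. For its first part we use the
following criterion (\cite[Theorem H]{BBF}; see also \cite[Theorem
1.1]{CH}). Suppose that a group which is not virtually cyclic acts
isometrically on a geodesic space and contains an element $h$ of positive
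translation length such that
\begin{itemize}
\item $h$ is WPD: for every point $z$ and every $D>0$ there is $k>0$ such
that only finitely many elements move both $z$ and $h^kz$ by less than
$D$, and
\item some orbit of $\langle h\rangle$ is strongly contracting: balls
disjoint from it have nearest point projections of uniformly bounded
diameter.
\end{itemize}
Then the group is acylindrically hyperbolic.

\begin{thm}\label{main}
Let $A$ be an indecomposable generalized Cartan matrix of indefinite
type, and let $K=K(A)$.
\begin{itemize}
\item[\rm(1)] The group $K/Z$ is acylindrically hyperbolic.
\item[\rm(2)] A topological group is isomorphic to a closed subgroup of a
Hausdorff quotient of $K/Z$ if and only if it is an $MK_\omega$--group.
The quotient map can be chosen to be injective on any given compact
subset of $K/Z$.
\end{itemize}
\end{thm}

\begin{proof}
(1)\quad Take $\Omega$ to be a point. Then $P=\langle h\rangle$, and $Y$
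is a bi-infinite minimal gallery that $h$ translates by some $l>0$.
Suppose $g$ moves both $o$ and $h^ko$ by less than $D$. Then
$\diam\pi_Y(gY)\ge kl-4D$. For large $k$ this forces $g\in PZ$, by
Proposition \ref{isolated}, and modulo $Z$ there are only finitely many
such $g$. Changing the base point only changes $D$. So $h$ is WPD in
$K/Z$.

By Lemma \ref{gate}(1), a point of the orbit $Po$ nearest to $z$ is
within $l+C_0$ of every point of $\pi_Y(z)$. A ball about $z$ that misses
$Po$ has radius at most $d(z,Y)+l$. If $z'$ is in this ball, Lemma
\ref{gate}(2) shows that the projections of $z$ and $z'$ to $Y$ are within
$l+2C_0$. So $Po$ is strongly contracting. Since $K/Z$ is uncountable, the
criterion applies.

(2)\quad The class of $MK_\omega$--groups contains $K$ and is closed under
passing to Hausdorff quotients and closed subgroups, so the condition is
necessary.

Conversely, let the topology of $H$ be determined by nonempty compact
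metrizable sets $H_1\subset H_2\subset\cdots$. Let each $\Omega_j$ be a
Cantor set and choose continuous surjections $\Omega_j\to H_j$. Carry out
the construction with $n\ge L(9C_0)$, where $L$ is as in Theorem
\ref{criterion}. By (a), these surjections extend to an epimorphism
$f\colon P\to H$. Let $M$ be its kernel.

We first check that $f^{-1}(F)$ is closed in $K$ for every closed
$F\subset H$. By (a), each element of $P\cap B_m$ is the value of a word
of length $\le m+2$ in letters from $\Omega_1\cup\dots\cup\Omega_{m+2}$
and their inverses. Such words form a compact space, on which evaluation
in $K$ and evaluation in $H$ are both continuous. The set
$f^{-1}(F)\cap B_m$ is the image in $K$ of a closed subset of this space,
so it is compact, as required.

In particular $M$ is closed. It is normal in $S=PZ$, and (b) gives
\eqref{displace}. Hence Theorem \ref{criterion} applies to the normal
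closure $N$ of $M$ in $K$. Since $Z$ is compact, the set $E=f^{-1}(F)Z$ is
closed, and therefore
\begin{equation}\label{closed}
Nf^{-1}(F)Z\ \text{ is closed in $K$ for every closed }F\subset H.
\end{equation}
Taking $F=\{1\}$ shows that $K/NZ$ is Hausdorff.

From $N\cap PZ=M$ and $P\cap Z=1$ we get $P\cap NZ=M$. So there is an
injective homomorphism $\iota\colon H\to K/NZ$ with $\iota(f(p))=pNZ$. It
is a closed map by \eqref{closed}. Its restriction to $H_j$ is continuous,
because $\Omega_j\to H_j$ is a quotient map and $\varphi$ is continuous.
As the $H_j$ determine the topology of $H$, the map $\iota$ is continuous.
Thus it is an isomorphism onto a closed subgroup.

Finally, the preimage $K_0\subset K$ of a compact subset of $K/Z$ is
compact. So $K_0K_0^{-1}\subset B_m$ for some $m$, which can be chosen to
work for all $o\in\Pi$. If we take $n>14m+2$, then $M\cap B_{14m}=\{1\}$ by
(a), and $N\cap B_m=\{1\}$ by Theorem \ref{criterion}(3). Since $K_0Z=K_0$,
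the map $K/Z\to K/NZ$ is injective on $K_0/Z$.
\end{proof}

\begin{cor}
Let $A$ be any indecomposable generalized Cartan matrix. Then $K(A)/Z$ is
simple if and only if it is topologically simple, if and only if $A$ has
finite type.
\end{cor}

\begin{proof}
The finite and affine types were recalled in the introduction. In
indefinite type, take $H=\Z/2$ in the proof above. Then $M\ne1$ and
$K/NZ\ne1$, so $NZ/Z$ is a closed normal subgroup of $K/Z$ that is neither
trivial nor the whole group.
\end{proof}

\begin{remark*}
The subgroup $P$ is generated by products of real rotations. Let $K'$ be
any closed subgroup of $K$ that contains all $k_i(\phi)$, for example the
orthogonal form of the real split Kac--Moody group with the induced
topology. Then $\iota$ factors through the continuous injection
$K'/(K'\cap NZ)\to K/NZ$. The resulting map on $H$ is closed because
$\iota$ is, and it is continuous by the argument given for $\iota$. So
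every $MK_\omega$--group is also a closed subgroup of a Hausdorff quotient
of $K'$. For real orthogonal forms this is a topological strengthening of
the SQ--universality obtained in \cite{CH}.
\end{remark*}

\begin{remark*}
Every compact form $K(A')$ is an $MK_\omega$--group. Hence $K(A')$ is a
closed subgroup of a Hausdorff quotient of $K(A)$ whenever $A$ has
indefinite type, regardless of the sizes of $A$ and $A'$.
\end{remark*}

\begin{remark*}
The proof uses that chamber stabilizers are tori and that Bruhat balls
are compact. Both fail for the split Kac--Moody group, and we make no
claim about its normal subgroups.
\end{remark*}

\end{document}
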